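# Unitary thermodynamics from thermodynamic geometry: exact solution and a closed-form normal-phase equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermodynamics of the unitary Fermi gas is contained in one function $Y(z)$, the scaled energy per particle as a function of the entropy per particle $z$. Ruppeiner obtained $Y(z)$ from series solutions of a "geometric equation" for the thermodynamic curvature $R$, and fit it to experiment. His fit misses the ideal gas limit and implies the wrong sign for the second virial coefficient. In this paper, I trace these defects to the equation itself and remove them. I show that every scale-invariant fluid of density $\rho$ obeys $\rho R=\tfrac12\,d\ln(C_P/C_V-1)/dz$. This identity integrates both segments of the geometric theory exactly. It also shows that $R$ cannot change sign along the normal segment, whereas published Monte Carlo densities force a sign change. I replace that segment by a closed formula in $\ln(1+e^{\mu/T})$ with two fitted constants. The formula has the five known virial coefficients and is provably stable for $T/T_F\ge0.19$. It lies within one error bar of all nine diagrammatic Monte Carlo densities of Rossi et al., whose errors run from 0.008% to 1.2%. It places the zero of $R$ at $T/T_F\approx2.0$. For lower temperatures I give two-sided bounds on $Y(z)$.

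## 1 Introduction

A two-component Fermi gas at a broad Feshbach resonance has no interaction length scale, so its thermodynamics is universal [1]. Its equation of state has been measured, notably at Duke [2] and MIT [3], and is a standard test of many-body theory.

Ruppeiner [4,5] proposed to calculate this equation of state from a differential equation for the thermodynamic curvature $R$. His four-parameter fit [5] matches the MIT and Duke data well overall. However, its heat capacity per particle tends to $1.24$ at high temperature instead of $3/2$, and the theory gives a negative second virial coefficient. He noted that a zero crossing of $R$ would repair the sign, and left open whether the data allow one.

Better input has since appeared. The fourth and fifth virial coefficients have been calculated [6,7]. Rossi et al. [8] computed the normal-phase density by resummed diagrammatic Monte Carlo at nine points, the most precise values known to me. Existing analytic equations of state include Fermi-function models [9,10], resummed virial series [11], and a two-segment parametrization for hydrodynamics [12]. These were assessed against measurements, which differ from the values of [8] by 2–3% at $\mu/T=0$ and $2$.

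In this paper, I solve the geometric equation exactly, and show that the zero crossing is required by the data and forbidden by the equation. I then construct a normal-phase equation of state that agrees with all nine Monte Carlo points, with $\chi^2=0.38$ per point. I know of no earlier closed form of this accuracy. All new numbers come from hand evaluation of the printed formulas.

There are three Appendices. Appendix A proves the curvature identity, Appendix B treats the virial matching and stability, and Appendix C lists the thermodynamic functions.

## 2 Thermodynamic geometric theory

This section states the theory of [4,5] and solves it. I set $k_B=1$.

### 2.1 General considerations

Scale invariance gives the fundamental equation

$$E=N\epsilon_F\,Y(z),\qquad \epsilon_F=T_F=\frac{\hbar^2(3\pi^2\rho)^{2/3}}{2m},\qquad z=\frac SN. \tag{1}$$

Hence $T=\epsilon_FY'$ and $p=\tfrac23\rho\epsilon_FY$. The reduced pressure is $\tilde p=\tfrac53Y$. Its value at $z=0$ is the Bertsch parameter $\xi_B=\tfrac53y_0$, where $y_0=Y(0)$.

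The curvature $R$ is that of the thermodynamic fluctuation metric at fixed volume [13], with the convention that a sphere has $R<0$. The geometric equation of [4,5] has one form on each side of the phase transition at $z_c$:

$$R=\frac{T}{3(p-p_0)}\quad(z<z_c),\qquad R=-\kappa\left(\frac Tp-\frac\gamma\rho\right)\quad(z>z_c). \tag{2}$$

Here $p_0=\tfrac23\rho\epsilon_Fy_0$ and $\kappa=5/(4\gamma^2)$. In [5] these equations are solved by the series

$$Y_S=y_0+y_1z^\alpha+y_2z^{2\alpha}+\cdots,\qquad Y_H=e^{2\gamma z/3}\left(\tilde y_0+\tilde y_1e^{-z}+\tilde y_2e^{-2z}+\cdots\right), \tag{3}$$

with $\alpha>1$. The best fit has $\alpha=1.19$ and $\gamma=1.21$, while the ideal gas limit requires $\gamma=1$.

### 2.2 The curvature of the scaled fundamental equation

Define

$$\sigma=Y^{3/5},\qquad w=\frac{\sigma\sigma''}{\sigma'^2},\qquad v=\frac{p}{\rho T}=\frac{2\sigma}{5\sigma'},\qquad \Gamma=\frac{C_P}{C_V}. \tag{4}$$

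Appendix A shows that $\Gamma=1+2/(3w)$, and that stability at $T>0$ means $w>0$. Thus $\sigma$ is convex, a fact known in grand canonical form [14]. Appendix A also proves that, within any phase,

$$\boxed{\ \rho R=\frac12\,\frac{d}{dz}\ln(\Gamma-1)=-\frac12\,\frac{d\ln w}{dz}\ } \tag{5}$$

The first equality holds in any spatial dimension.

Since the adiabatic compressibility is $3/(5p)$, we have $\Gamma=\tilde p\tilde\kappa$, where $\tilde\kappa$ is the reduced isothermal compressibility of [3]. So $R$ is positive exactly where the product of the two quantities measured at MIT falls on cooling.

Let $x=\mu/T$. Eq. (4) and the Euler relation give

$$\frac{dv}{dz}=\frac25(1-w),\qquad \frac{d\ln Y}{dz}=\frac{2}{3v},\qquad x=\frac52v-z,\qquad \frac{dx}{dz}=-w. \tag{6}$$

In grand canonical form, write $p=2TF(x)/\lambda^3$, with $\lambda$ the thermal wavelength. Then

$$\rho\lambda^3=2F',\qquad v=\frac F{F'},\qquad \Gamma=\frac53\,\frac{FF''}{F'^2},\qquad \rho R=-\frac{d\Gamma/dx}{3(\Gamma-1)^2}. \tag{7}$$

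### 2.3 Exact solution about $z=0$

The first of Eqs. (2) reads $\rho R=Y'/[2(Y-y_0)]$. By Eq. (5), $\Gamma-1$ is proportional to $Y-y_0$. The constant follows from $Y-y_0\simeq y_1z^\alpha$ at small $z$:

$$\tilde p\tilde\kappa=1+\frac{2\alpha}{5(\alpha-1)}\left(\frac{\tilde p}{\xi_B}-1\right). \tag{8}$$

The superfluid curve of [5] in the $(\tilde p,\tilde\kappa)$ plane is therefore a hyperbola, independent of $y_1$.

Eq. (4) gives $d\ln Y'/d\ln Y=\tfrac25+\tfrac35w$. Inserting Eq. (8) and integrating yields

$$Y'=\alpha y_1^{1/\alpha}(Y-y_0)^{1-1/\alpha}\left(\frac Y{y_0}\right)^{1/\alpha-3/5}. \tag{9}$$

One more integration gives the whole segment:

$$z=\left(\frac{Y-y_0}{y_1}\right)^{1/\alpha}{}_2F_1\!\left(\frac1\alpha-\frac35,\ \frac1\alpha;\ 1+\frac1\alpha;\ 1-\frac Y{y_0}\right). \tag{10}$$

### 2.4 Exact solution about $z\to\infty$

By Eqs. (5) and (6), the second of Eqs. (2) is the planar system

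$$\frac{d\ln w}{dz}=2\kappa\left(\frac1v-\gamma\right),\qquad \frac{dv}{dz}=\frac25(1-w). \tag{11}$$

Let $h(s)=s-1-\ln s$, which is positive except at $s=1$. Differentiation shows that the two quantities

$$h(w)-5\kappa\,h(\gamma v),\qquad \ln w-3\kappa\ln Y+2\kappa\gamma z$$

are constant, for any $\kappa$ and $\gamma$. The solution $Y_H$ tends to the fixed point $w=\gamma v=1$ as $z\to\infty$, so

$$h(w)=5\kappa\,h(\gamma v),\qquad Y_H=\tilde y_0\,e^{2\gamma z/3}\,w^{1/(3\kappa)},\qquad dz=\frac{v\,dw}{2\kappa w(1-\gamma v)}. \tag{12}$$

The first relation determines $v(w)$, on the branch where $w-1$ and $\gamma v-1$ have the same sign. The last is then a quadrature, whose constant is set by $w-1\simeq3\kappa(\tilde y_1/\tilde y_0)e^{-z}$.

As a check, expanding Eqs. (10) and (12) gives

$$y_2=\frac{5-3\alpha}{5(1+\alpha)}\,\frac{y_1^2}{y_0},\qquad \tilde y_2=\left(\frac12-\frac1\gamma+\frac5{8\gamma^2}\right)\frac{\tilde y_1^2}{\tilde y_0}.$$

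With the best-fit constants of [5], these equal $0.010429$ and $0.007022$, in agreement with the series coefficients tabulated there.

Eq. (12) has a global consequence. *On any solution that tends to the fixed point, $R$ either vanishes identically or has no zero.* For $\kappa=0$ this is immediate. Otherwise, $R=0$ at some point requires $\gamma v=1$ there. Then $h(w)=0$, so $w=1$. The solution is at the fixed point, and by uniqueness it stays there for all $z$.

## 3 Fitting theory to data

This section describes the input data and the function that replaces $Y_H$.

### 3.1 The few-body data

At small fugacity $f=e^x$, the virial expansion is $F=\sum_n b_nf^n$. I assume, as usual, that it may be differentiated term by term. The known coefficients are [15,16,6,7]

$$b_1=1,\quad b_2=\frac{3\sqrt2}{8},\quad b_3=-0.29095295,\quad b_4=0.031(1),\quad b_5=0.096(6). \tag{13}$$

The last two are the interaction shifts $0.0620(8)$ and $0.078(6)$ added to the ideal values $(-1)^{n+1}n^{-5/2}$. The fourth was conjectured in [6] and confirmed numerically in [7].

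### 3.2 The Monte Carlo data

Table S1 of Rossi et al. [8] gives $\rho\lambda^3$ at nine values of $x$ between $-1.5$ and $2.25$. These are reproduced in Table 1. The coldest point has $T/T_F\approx0.19$, close to the measured transition at $0.167(13)$ [3]. I treat the quoted errors as independent standard deviations.

### 3.3 The fitting workflow

The variable $L=\ln(1+f)$ behaves as $f$ in the dilute gas and as $x$ in the degenerate gas. I take

$$F=L\,P(L)^{1/4},\qquad P(L)=\sum_{k=0}^6p_kL^k,\qquad p_0=1. \tag{14}$$

In Eq. (14) and below, $p_k$ denotes a polynomial coefficient. The power $1/4$ makes $F$ grow as $x^{5/2}$, the law for a degenerate scale-invariant gas. Building an asymptotic power into a resummed series is a standard device; see [17] for virial series. Eq. (14) is an ansatz, to be judged by its accuracy.

The virial coefficients fix $p_1,\dots,p_4$ (Appendix B), leaving two free constants. One linearized least-squares step from $(p_5,p_6)=(1.4,0.68)$ gives $p_5=1.64(11)$ and $p_6=0.58(7)$, strongly anticorrelated. I adopt the round values $1.6$ and $0.6$. Nothing below requires them to be the exact minimum.

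## 4 Results

I give the best fit first, then the sign of $R$, and then the bounds at lower temperature.

### 4.1 The best fit

For $x\le2.25$, the equation of state is

$$\boxed{\ \frac{p\lambda^3}{2T}=L\left(1+4.12132L+7.99366L^2+9.178L^3+6.357L^4+1.6L^5+0.6L^6\right)^{1/4}\ } \tag{15}$$

Appendix B proves that it is stable on this whole range. Table 1 compares it with the data.

| $\mu/T$ | $\rho\lambda^3$, Ref. [8] | $\rho\lambda^3$, Eq. (15) | deviation / error | $T/T_F$ | $z$ | $v$ | $\Gamma$ |
|---|---|---|---|---|---|---|---|
| −2 | | 0.30531 | | 2.896 | 4.364 | 0.946 | 1.734 |
| −1.5 | 0.533477(45) | 0.533457 | −0.44 | 1.996 | 3.810 | 0.924 | 1.742 |
| −1 | 0.94442(26) | 0.94424 | −0.70 | 1.364 | 3.257 | 0.903 | 1.728 |
| −0.5 | 1.6735(8) | 1.6729 | −0.71 | 0.932 | 2.726 | 0.891 | 1.680 |
| 0 | 2.9049(26) | 2.9043 | −0.24 | 0.645 | 2.246 | 0.898 | 1.597 |
| 0.5 | 4.821(15) | 4.829 | +0.53 | 0.460 | 1.835 | 0.934 | 1.498 |
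| 1 | 7.54(4) | 7.579 | +0.97 | 0.340 | 1.499 | 1.000 | 1.399 |
| 1.5 | 11.15(10) | 11.19 | +0.38 | 0.262 | 1.233 | 1.093 | 1.311 |
| 2 | 15.60(12) | 15.60 | +0.01 | 0.210 | 1.028 | 1.211 | 1.238 |
| 2.25 | 18.28(22) | 18.08 | −0.92 | 0.191 | 0.945 | 1.278 | 1.207 |

*Table 1. The best fit and the Monte Carlo densities. The last four columns are calculated from Eq. (15).*

Every point lies within one error bar. The squared deviations sum to $3.5$ for seven degrees of freedom. The high-temperature heat capacity is $3/2$ by construction.

For comparison, the best fit of [5], with three free constants in the normal phase, reaches $x=-1.5$ at $z=3.617$ and $T/T_F=1.940$. This gives $\rho\lambda^3=0.557$, which is 4% above the Monte Carlo value. Eq. (15) differs from that value by 0.004%. Ref. [5] was fit to other data, but the discrepancy is not a matter of data sets: three virial terms already give $0.5325$ here. The error of [5] also grows without bound in the dilute limit, since its density scales as $f^{1.21}$ instead of $f$.

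De Silva's formula with four virial coefficients [10] gives $\rho\lambda^3=2.96$ at $x=0$, about twenty error bars high.

### 4.2 The sign of the curvature

The existence of a zero crossing does not depend on my fit. The virial expansion and Eq. (7) give

$$\Gamma=\frac53\left[1+b_2f+O(f^2)\right],\qquad \frac{R}{\lambda^3}\to-\frac58\,b_2<0\quad(f\to0). \tag{16}$$

This limit of $R$ in terms of $b_2$ was also found in [5].

Suppose that $R\le0$ for all $x\le0$, a range well inside the normal phase. By Eq. (7), $\Gamma$ is then nondecreasing in $x$, so $\Gamma\ge5/3$. Also,

$$\frac{dv}{dx}=1-\frac35\Gamma,\qquad \frac{d\ln F'}{dx}=\frac{3\Gamma}{5v}.$$

The first relation makes $v$ nonincreasing. The second then makes $\ln(\rho\lambda^3)$ convex in $x$. But its second difference at $x=-1,-0.5,0$ is

$$\ln0.94442-2\ln1.6735+\ln2.9049=-0.0206(13). \tag{17}$$

This is negative by fifteen standard deviations, and by more than nine if the errors are added linearly.

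Therefore *$R$ crosses zero in the normal phase, at some $T>0.64\,T_F$.* This answers the question left in [5]. Combined with subsection 2.4, it shows that *no choice of $\kappa,\gamma,\tilde y_0,\tilde y_1$ makes $Y_H$ the equation of state of the unitary gas.*

The fit locates the crossing at the maximum of $\Gamma$ in Table 1. At $x=-1.5$, Eq. (15) gives $d\Gamma/dx\approx-2\times10^{-4}$ and $d^2\Gamma/dx^2\approx-0.09$. Hence

$$R=0\quad\text{at}\quad\mu/T\approx-1.50,\qquad T/T_F\approx2.0. \tag{18}$$

The exact solution also suggests why the fit of [5] preferred $\gamma>1$. A normal segment with $R>0$ has $v>1/\gamma$ everywhere, by Eq. (2). The real gas has $v\to1$ at high temperature but dips to $v=0.89$. Following the dip requires $\gamma>1.12$, which sacrifices the ideal gas limit.

### 4.3 Bounds at lower temperature

Label the coldest state of Table 1 by the subscript 1, so that $x_1=2.25$, $z_1=0.945$, $v_1=1.278$, and $\tilde p_1=0.609$.

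The function $\sigma(z)$ is increasing and convex. On $[0,z_1]$ it lies above $\sigma(0)$, above its tangent at $z_1$, and below its chord. By Eqs. (4) and (6), the tangent is $\sigma_1(x_1+z)/(x_1+z_1)$. Thus

$$\max\left\{\xi_B,\ \tilde p_1\left(\frac{x_1+z}{x_1+z_1}\right)^{5/3}\right\}\le\frac53Y(z)\le\left[\xi_B^{3/5}+\left(\tilde p_1^{3/5}-\xi_B^{3/5}\right)\frac z{z_1}\right]^{5/3}. \tag{19}$$

Take the measured $\xi_B=0.376(4)$ [3]. The ratio of the bounds is largest where the two lower bounds meet, at $z=0.142$, and there it is $1.086$. Their geometric mean therefore gives $Y$ to 4.2% on the whole interval, apart from the input errors. No model of the superfluid is involved.

A ceiling on $\Gamma$ gives more. Suppose that $w\ge w_*$ on $(0,z_1)$. Eq. (6) then gives $v(z)\ge v_1+\tfrac25(w_*-1)(z_1-z)$. Integrating $d\ln Y/dz=2/(3v)$ from $0$ to $z_1$ yields

$$\xi_B\ \ge\ \tilde p_1\left[1+\frac25(w_*-1)\frac{z_1}{v_1}\right]^{-5/[3(w_*-1)]}. \tag{20}$$

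The case $w_*=1$ is understood as a limit. Equality holds for constant $w$. The case $w_*=0$ is the inequality of Castin and Werner [18], which Eq. (20) generalizes.

If $\Gamma\le4/3$ for all $z<z_1$, then $w_*=2$, and Eq. (20) gives $\xi_B\ge0.395(4)$. The error here comes from the 1.2% uncertainty of the last density. This bound exceeds both the measured value and the quantum Monte Carlo value $0.367(7)$ [19] by more than three standard deviations.

So $\Gamma$, having fallen to about $1.2$, must rise again on further cooling, as the MIT compressibility peak also shows. By Eq. (7), $R$ is negative again there, provided $\Gamma$ does not rise solely by a jump. Finally, phonons give $Y-y_0\propto z^{4/3}$ as $z\to0$ [20], and Eq. (5) then gives $\rho R\simeq2/(3z)>0$.

With that proviso, $R$ changes sign at least three times on cooling, in the order $-,+,-,+$. The proviso holds if the transition has 3D XY scaling. In that case $\Gamma$ has an upward cusp with exponent $0.015$ [21], and $R$ diverges as $|x-x_c|^{-0.985}$. It is negative on the normal side and positive on the superfluid side.

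## 5 Conclusions

The curvature of a scale-invariant fluid is the logarithmic derivative in Eq. (5). This reduces the geometric theory of [4,5] to Eqs. (10) and (12), and shows that its normal segment cannot describe the unitary gas. Eq. (15) replaces that segment with one fewer fitted constant, the correct dilute limit, and the accuracy of the Monte Carlo data.

These results differ in status. Eqs. (5), (10), (12), (19), and (20) are exact. The zero crossing of $R$ follows from $b_2>0$ and three published densities. Eq. (15), and the numbers drawn from it, are a fit. It is no more accurate than its input, contains no critical singularity, and should not be extrapolated beyond $\mu/T=2.25$. For the superfluid phase I have given bounds but no new fit, and I have not refit the MIT or Duke data tables.

Two questions follow for future work. 1) Can the shallow maximum $\tilde p\tilde\kappa=1.742$ near $T=2T_F$, only 4.5% above the classical value, be resolved experimentally? 2) How high is the peak of $\Gamma$ at the transition? By Eq. (20), any upper bound on it gives a lower bound on $\xi_B$.

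## Appendix A: the curvature identity

Let $E/N\propto\rho^aY(z)$ with $a>0$. A nonrelativistic gas in $d$ dimensions has $a=2/d$. Put $\sigma=Y^{1/(1+a)}$, $w=\sigma\sigma''/\sigma'^2$, and $u=\ln(\rho\sigma)$. Then

$$p\propto e^{(1+a)u},\qquad T\propto e^{au}\sigma',\qquad \frac pT=\frac{a\,e^u}{(1+a)\sigma'}.$$

Differentiating $\ln T$ with respect to $z$, at fixed $u$ and at fixed $\rho$, gives the heat capacities per particle:

$$\frac1{c_P}=\frac{\sigma''}{\sigma'},\qquad \frac1{c_V}=\frac{\sigma''}{\sigma'}+a\frac{\sigma'}{\sigma}.$$

Hence $\Gamma=1+a/w$.

The metric is $d\ell^2=(dT\,ds+d\mu\,d\rho)/T$, with $s=\rho z$. The Gibbs–Duhem relation turns it into $(\rho\,dT\,dz+dp\,d\rho/\rho)/T$. In the coordinates $(z,u)$ the cross terms cancel, leaving

$$d\ell^2=H_1^2\,dz^2+H_2^2\,du^2,\qquad H_1^2=\frac{e^u\sigma''}{\sigma\sigma'},\qquad H_2^2=\frac{a\,e^u}{\sigma'}.$$

For $T>0$, this is positive definite exactly when $w>0$.

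The Gaussian curvature of an orthogonal metric is

$$K=-\frac1{H_1H_2}\left[\partial_z\!\left(\frac{\partial_zH_2}{H_1}\right)+\partial_u\!\left(\frac{\partial_uH_1}{H_2}\right)\right].$$

The second term vanishes, because $\partial_uH_1/H_2=H_1/(2H_2)$ does not depend on $u$. For the first,

$$\frac{\partial_zH_2}{H_1}=-\frac12\sqrt{aw},\qquad H_1H_2=\rho\sqrt{aw}.$$

Thus $K=(4\rho)^{-1}\,d\ln w/dz$. Since $R=-2K$, Eq. (5) follows. For $a=2/3$, writing it out in terms of $Y$ recovers the rational expression for $R$ in Appendix A of [5].

## Appendix B: virial matching and stability

Substituting $f=e^L-1$ in the virial series gives $F/L=1+\sum_ks_kL^k$, with

$$\begin{aligned}
s_1&=\tfrac12+b_2=1.030330,\\
s_2&=\tfrac16+b_2+b_3=0.406044,\\
s_3&=\tfrac1{24}+\tfrac7{12}b_2+\tfrac32b_3+b_4=-0.054404,\\
s_4&=\tfrac1{120}+\tfrac14b_2+\tfrac54b_3+2b_4+b_5=-0.064775.
\end{aligned}$$

The square of this series has coefficients $2.060660$, $1.873668$, $0.727911$, $-0.076786$. Squaring again gives $4.12132$, $7.99366$, $9.17781$, $6.35701$. These are $p_1,\dots,p_4$, rounded in Eq. (15).

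All the $p_k$ are positive, so the weights $p_kL^k/P$ form a probability distribution on $k$. Define

$$A=\frac{d\ln F}{d\ln L}=1+\frac{\langle k\rangle}4,\qquad D=1-\frac L{e^L-1}.$$

Then $dA/d\ln L=\mathrm{Var}(k)/4\ge0$. Using $dL/dx=1-e^{-L}$,

$$v=\frac{L}{A\,(1-e^{-L})},\qquad \Gamma=\frac53\left(1-\frac{dv}{dx}\right)=\frac53\left[1-\frac DA+\frac{\mathrm{Var}(k)}{4A^2}\right]. \tag{21}$$

Stability, $\Gamma>1$, therefore holds whenever $D/A<2/5$.

Both $D$ and $A$ increase with $x$. On any interval, $D/A$ is at most $D$ at the right end divided by $A$ at the left end. On the intervals $(-\infty,0]$, $[0,1]$, $[1,2]$, and $[2,2.25]$, these bounds are

$$\frac{0.307}{1},\qquad\frac{0.517}{1.543},\qquad\frac{0.713}{1.797},\qquad\frac{0.753}{1.993}.$$

Each is below $2/5$, which proves stability for all $x\le2.25$.

## Appendix C: best fit functions

For a given $x$, compute $L=\ln(1+e^x)$, and take $v$ and $\Gamma$ from Eq. (21). The density is

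$$\rho\lambda^3=\frac{1-e^{-L}}{2P^{3/4}}\sum_{k=0}^6(4+k)\,p_kL^k.$$

The temperature, entropy, and energy are

$$\frac T{T_F}=\frac{4\pi}{(3\pi^2\rho\lambda^3)^{2/3}},\qquad z=\frac52v-x,\qquad Y=\frac32\,v\,\frac T{T_F}.$$

The last two give the fundamental equation $Y(z)$ parametrically, for $z\ge0.945$. The pressure, compressibility, and heat capacity are

$$\tilde p=\frac53Y,\qquad \tilde\kappa=\frac\Gamma{\tilde p},\qquad \frac{C_V}N=\frac{15}4\,v\left(1-\frac1\Gamma\right).$$

The curvature follows from Eq. (7).
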